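# A short proof of the central limit theorem for linear eigenvalue statistics of random simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanazawa and Trinh proved a central limit theorem for linear eigenvalue statistics of the Linial–Meshulam complex when $np(1-p)\gg\log^4n$. We give a short, self-contained proof. It needs only $np(1-p)\gg\log n$, and it applies to test functions whose derivative is absolutely continuous near the limiting spectrum. A separate computation gives the limiting variance, which was left open.

## 1. Results and previous work

Fix $d\ge1$. Call the $d$-subsets of $[n]$ *faces* and the $(d+1)$-subsets *cells*. Matrices are indexed by the $N=\binom nd$ faces. For a cell $\tau=\{v_0<\dots<v_d\}$, let $\partial\tau=\sum_i(-1)^ie_{\tau\setminus v_i}$, let $I_\tau$ be the coordinate projection onto the faces of $\tau$, and put
$$B_\tau=I_\tau-(\partial\tau)(\partial\tau)^T .$$
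The entry $(B_\tau)_{\sigma\sigma'}$ is $\pm1$ if $\sigma\cup\sigma'=\tau$, and $0$ otherwise.

Let $b_\tau$ be independent Bernoulli($p$) variables. The adjacency matrix of the Linial–Meshulam complex is $\sum_\tau b_\tau B_\tau$. As in [KT], we assume throughout that $p=p(n)\to p_\infty\in[0,1]$. Put
$$q=np(1-p),\qquad x_\tau=\frac{b_\tau-p}{\sqrt q},\qquad X_\tau=x_\tau B_\tau,\qquad H=\sum_\tau X_\tau,$$
$$Z_n(f)=\frac{\sqrt{n^dq}}{N}\bigl(\operatorname{Tr}f(H)-\mathbb E\operatorname{Tr}f(H)\bigr).$$
A function has *polynomial growth* if $|f(x)|\le C(1+|x|)^C$ for some $C$. This is the form in which the hypothesis is used in [KT, Lemma 6.14].

**Theorem 1.** *Suppose $q/\log n\to\infty$. Let $f:\mathbb R\to\mathbb R$ have polynomial growth, and let it have an absolutely continuous derivative on $J=[-M,M]$ for some $M>2\sqrt d$. Then $\operatorname{Var}Z_n(f)$ converges to a finite limit $V(f)$, and $Z_n(f)\to\mathcal N(0,V(f))$ in distribution.*

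**Theorem 2.** *In Theorem 1, with $c_r(f)=\frac1\pi\int_0^\pi f(2\sqrt d\cos\theta)\cos r\theta\,d\theta$,*
$$V(f)=(d+1)!\,(1-2p_\infty)^2c_2(f)^2+2d\cdot d!\;p_\infty(1-p_\infty)\sum_{r\ge3}r\,d^{-r}c_r(f)^2. \tag{1}$$
*For polynomial $f$, both theorems need only $q\to\infty$.*

### Previous work

The main theorem of Kanazawa and Trinh [KT, Theorem 1.8] is Theorem 1 under two stronger hypotheses: $q/\log^4n\to\infty$, and $f$ is $C^2$ near $[-2\sqrt d,2\sqrt d]$. I know of no other proof for general $d$. They give a variance formula for polynomials. They ask for the general formula, and whether the smoothness can be relaxed. For $d=1$, see [AZ, ST].

Knowles and Rosenthal [KR] obtained the semicircle law for $H$, and the bound $\|H\|\le2\sqrt d+o(1)$ for $q\gg\log^4n$. Leibzirer and Rosenthal [LR] extended this bound to $q\gg\log n$, using [KR] as an input.

### What is new

The proof of Theorem 1 occupies Sections 2–5. It simplifies each of the three parts of the proof in [KT].

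1. **Polynomials.** [KT] classify and count the leading pairs of walks, and then reconstruct Wick's formula. Here one cumulant formula gives both Gaussianity and convergence of the variance, with no classification or enumeration.
2. **Outliers.** [KT] import from [KR] a Füredi–Komlós enumeration for complexes, which is the main technical work of that paper. We replace it by a direct count of walks that never use the same cell twice in a row. In a forest such a walk is determined by its endpoints. The norm bound is not a new statement, but it is proved here in full.
3. **Approximation.** The Efron–Stein inequality replaces Talagrand's inequality, and $L^1$ approximation of $f''$ replaces one-sided uniform approximation.

Beyond the method of moments, the only outside results used are the Chernoff and Efron–Stein inequalities. Both are stated where they are needed. Section 6 proves Theorem 2 and is not needed for Theorem 1. Section 7 records two corrections to the arXiv version of [KT].

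Several ideas are borrowed. The deletion argument in Section 3 condenses the edge-bounding tables of [AZ] and [AGZ, §2.1.7]. The bracelets of Section 6 come from the same sources, and [KT] adapted both devices to complexes. Section 4 follows the non-backtracking strategy that Benaych-Georges, Bordenave and Knowles [BBK] developed for matrices with independent entries. The use of convexity for spectral statistics goes back to [GZ].

## 2. Walks

A *walk* of length $k$ is a sequence of faces $\sigma_0,\dots,\sigma_k$ in which each $\sigma_{i-1}\cup\sigma_i$ is a cell $\tau_i$. We say that step $i$ *uses* $\tau_i$. The *weight* of the walk is
$$\prod_iH_{\sigma_{i-1}\sigma_i}=\pm\prod_ix_{\tau_i}.$$
Thus $\operatorname{Tr}H^k$ is the sum of the weights of the closed walks of length $k$.

The *incidence graph* of a set of cells is the bipartite graph joining each cell to its $d+1$ faces. Each step of a walk traverses two distinct edges of this graph.

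Call a family of closed walks *admissible* if

- each of its cells is used at least twice in total, and
- it cannot be split into two nonempty subfamilies with no common cell.

List the cells of such a family so that each one after the first shares a face with an earlier one. Each cell after the first then brings at most one new vertex. Call the first cell, and those that bring a new vertex, *tree cells*. Call the others *extra*.

If the family has total length $K$, and has $m$ cells of which $g$ are extra, then
$$\#\text{vertices}=d+m-g,\qquad \Delta:=K-2m\ge0. \tag{2}$$
In particular, $g$ does not depend on the listing.

A tree cell shares at most one face with earlier cells, because $d$ of its faces contain its new vertex. This gives the one geometric fact we need.

> **(F)** The incidence graph of the tree cells is a forest. Consequently, a closed walk that uses only tree cells uses each of its cells at least twice.

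Finally, for $j\ge1$,
$$\mathbb Ex_\tau^j=\frac qn\,q^{-j/2}\,\theta_j(p),\qquad\text{where }\ \theta_j(p)=(1-p)^{j-1}-(-p)^{j-1}\in[-1,1]. \tag{3}$$

## 3. Polynomials

**Proposition 3.** *If $q\to\infty$, the conclusion of Theorem 1 holds for every polynomial.*

*Proof.* We show that every joint cumulant $\kappa(Z_n(x^{k_1}),\dots,Z_n(x^{k_h}))$ with all $k_i\ge1$ converges if $h=2$, and tends to $0$ if $h\ge3$. The method of moments then gives the result.

By multilinearity, this cumulant is $(\sqrt{n^dq}/N)^h$ times a sum over families of $h$ closed walks. Each summand is the joint cumulant of the $h$ weights. By independence and centering, it vanishes unless the family is admissible.

Say that two families have the same *type* if they differ by an order-preserving relabelling of their vertices. Such a relabelling preserves signs. There are finitely many types, and by (2) each contains $\binom n{d+m-g}$ families.

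A joint cumulant is a linear combination of products of moments, and every cell of the family occurs in each product. By (3) and $q/n=p(1-p)$, the summand therefore equals $n^{-m}q^{-\Delta/2}\pi(p)$, where the polynomial $\pi$ depends only on the type. So a type contributes
$$(c+o(1))\,\pi(p)\,\bigl(p(1-p)\bigr)^g\cdot n^{d(1-h/2)}\cdot q^{(h-2g-\Delta)/2}, \tag{4}$$
where $c$ is a constant. It suffices to prove
$$2g+\Delta\ge h, \tag{5}$$
since then (4) converges for $h=2$ and tends to $0$ for $h\ge3$.

Delete one step from each walk, as follows. If the walk uses an extra cell, delete such a step. Otherwise, delete a step whose cell is shared with another walk. By (F), each walk still uses every tree cell that it used before. So a shared tree cell keeps at least two uses, and an unshared tree cell loses none. Hence $K-h\ge2(m-g)$, which is (5). ∎

## 4. No outliers

For $\ell\ge1$, put
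$$R_\tau=\sum_{\substack{\tau_1,\dots,\tau_\ell\\ \tau_i\ne\tau_{i+1},\ \tau_\ell=\tau}}X_{\tau_1}\cdots X_{\tau_\ell},\qquad S_\ell=\sum_\tau\operatorname{Tr}R_\tau R_\tau^T .$$

**Lemma 4.** *If $q\to\infty$ and $\ell=O(\log n)$, then $\mathbb ES_\ell\le n^{d+o(1)}d^\ell$.*

*Proof.* The quantity $S_\ell$ is a sum of weights of distinct closed walks of length $2\ell$. In these walks, consecutive steps use different cells, except at the midpoint. Only admissible walks have nonzero expected weight, and by (3) its absolute value is at most $n^{-m}q^{-\Delta/2}$.

We count the walks with given $m$ and $g$. List the cells in order of first use. Call the first use of a tree cell a *fresh* step. Cut the walk at its midpoint, and remove the first use of each extra cell. This leaves $g+2$ segments, some possibly of length zero.

Within a segment, a fresh step can be followed only by a fresh step. Indeed, it ends at a face containing the new vertex, and the only cell so far that contains this vertex is the one just used. So each segment consists of an *old part*, through previously used cells, followed by fresh steps.

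Record the following data. In (b) and (c), vertices and cells are named by their order of appearance.

**(a)** The initial face and, for each fresh step, the vertex added and which of the $d$ current vertices is dropped. There are at most $n^d(dn)^{m-g}$ possibilities.

**(b)** For each segment, the first and last faces of its old part, its number of steps through extra cells, and its number of fresh steps. There are at most $L=(2\ell+d)^{2d+2}$ possibilities per segment.

**(c)** The ordered list of steps that reuse an extra cell. It has at most $g+\Delta$ entries. Each entry has at most $Dg$ possible values, where $D=d(d+1)$. So there are at most $(1+Dg)^{g+\Delta}$ possibilities.

These data determine the walk, from left to right. The fresh steps are given by (a), and the removed steps by (b). Between the steps listed in (c), an old part is a non-backtracking path in the forest of tree cells seen so far, so it is determined by its endpoints.

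Since $m\le\ell$, the walks with given $m$ and $g$ contribute at most
$$n^dd^\ell L^2\left(\frac{L(1+Dg)}n\right)^{g}\left(\frac{1+Dg}{\sqrt q}\right)^{\Delta}.$$
Here $L(1+Dg)=n^{o(1)}$. Since $y^\Delta\le e^{2\ell y}$ for $y\ge0$, and $\ell/\sqrt q=o(\log n)$, the last factor is at most $n^{o(1)(g+1)}$. The contribution is therefore at most $d^\ell n^{d-g+o(1)(g+1)}$, uniformly in $m$ and $g$. Sum over the at most $\ell^2$ pairs $(m,g)$. ∎

We next use four elementary facts:
$$\|B_\tau\|=d,\qquad B_\tau^2=dI_\tau-(d-1)B_\tau,\qquad \sum_\tau B_\tau\succeq-dI,\qquad x_\tau^2=\frac1n+\frac{1-2p}{\sqrt q}\,x_\tau. \tag{6}$$
The first two follow from $|\partial\tau|^2=d+1$, and the last from $b_\tau^2=b_\tau$. The third holds because $dI+\sum_\tau B_\tau$ is the Gram matrix of the boundaries $\partial\sigma$ of the faces. Indeed, both matrices have diagonal entries $d$, entries $(-1)^{i+j+1}$ at $(\tau\setminus v_i,\tau\setminus v_j)$ for $i\ne j$, and zeros elsewhere.

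**Proposition 5.** *If $q/\log n\to\infty$ and $M>2\sqrt d$, then $\mathbb P(\|H\|>M)=O(n^{-A})$ for every $A>0$.*

*Proof.* Choose $0<t<d^{-1/2}$ and $0<\varepsilon<1$ with $1/t+td(1+\varepsilon)<M$. Let $\ell=\lceil C\log n\rceil$, and consider the event
$$4n^{d+1}t^{2\ell}S_\ell<1\qquad\text{and}\qquad\max_\sigma\sum_{\tau\supset\sigma}x_\tau^2\le1+\varepsilon. \tag{7}$$

By Lemma 4 and Markov's inequality, the first condition fails with probability at most $n^{2d+1+o(1)}(dt^2)^\ell$. This is $O(n^{-A})$ if the constant $C$ is large enough.

Chernoff's inequality says that a sum of independent $[0,1]$-valued variables with mean at most $q$ exceeds $(1+\varepsilon)q$ with probability at most $e^{-\varepsilon^2q/3}$. Apply it to $\sum_{\tau\supset\sigma}qx_\tau^2$. The second condition then fails with probability at most $Ne^{-\varepsilon^2q/3}=O(n^{-A})$.

It remains to show that (7) implies $\|H\|\le M$ for large $n$. We have $\|X_\tau\|\le\delta:=d/\sqrt q\le1/2$. For $z\in[-t,t]$, define the symmetric matrix
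$$Q(z)=I-\sum_\tau zX_\tau(I+zX_\tau)^{-1}.$$
Suppose $Q(z)u=0$, and put $u_\tau=(I+zX_\tau)^{-1}u$. Then $|u_\tau|\le2|u|$, and
$$u=z\sum_\tau X_\tau u_\tau,\qquad u_\tau=u-zX_\tau u_\tau=z\sum_{\tau'\ne\tau}X_{\tau'}u_{\tau'}.$$
Iterating gives $u=z^\ell\sum_\tau R_\tau u_\tau$. By Cauchy–Schwarz, $|u|^2\le4n^{d+1}t^{2\ell}S_\ell|u|^2$, so $u=0$.

Thus $Q(z)$ is nonsingular throughout $[-t,t]$. Since $Q(0)=I$, it is positive definite there. The scalar inequality $y/(1+y)\ge y-y^2/(1-\delta)$, valid for $|y|\le\delta$, now gives
$$0\preceq Q(\pm t)\preceq I\mp tH+\frac{t^2}{1-\delta}\sum_\tau X_\tau^2 .$$
By (6) and (7),
$$\sum_\tau X_\tau^2=d\sum_\tau x_\tau^2I_\tau-\frac{d-1}n\sum_\tau B_\tau-\frac{(d-1)(1-2p)}{\sqrt q}H\preceq\Bigl(d(1+\varepsilon)+\frac{d^2}n+\delta\|H\|\Bigr)I .$$
Together these give $(1-o(1))\|H\|\le1/t+td(1+\varepsilon)+o(1)$. Hence $\|H\|\le M$ for large $n$. ∎

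## 5. Proof of Theorem 1

Write $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

**Lemma 6.** *Under the hypotheses of Theorem 1,*
$$\limsup_{n\to\infty}\|Z_n(f)\|_2\le C_d\int_J|f''| ,$$
*where $C_d$ depends only on $d$.*

*Proof.* First let $\psi$ be convex and $C^1$ on $\mathbb R$, with bounded derivative. For any symmetric matrix $H'$,
$$\operatorname{Tr}\psi(H)-\operatorname{Tr}\psi(H')\le\operatorname{Tr}\bigl[\psi'(H)(H-H')\bigr].$$
To see this, let $u$ range over an orthonormal eigenbasis of $H$, with $Hu=\lambda u$, and sum the inequalities
$$\langle u,\psi(H')u\rangle\ge\psi(\langle u,H'u\rangle)\ge\psi(\lambda)+\psi'(\lambda)\langle u,(H'-H)u\rangle .$$

The Efron–Stein inequality [BLM, Theorem 3.1] states that a function $F$ of the independent variables $b_\tau$ satisfies $\operatorname{Var}F\le\sum_\tau\mathbb E(F-F^{(\tau)})_+^2$. Here $F^{(\tau)}$ is obtained by resampling $b_\tau$. Therefore
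$$\operatorname{Var}\operatorname{Tr}\psi(H)\le\frac1q\,\mathbb E\sum_\tau\bigl(\operatorname{Tr}[\psi'(H)B_\tau]\bigr)^2\le\frac{d(d+1)}q\,\mathbb E\operatorname{Tr}\bigl[\psi'(H)^2\bigr].$$
The second inequality is Cauchy–Schwarz: the $B_\tau$ have disjoint supports, each consisting of $d(d+1)$ entries $\pm1$. It follows that
$$\|Z_n(\psi)\|_2\le C_d\|\psi'\|_\infty. \tag{8}$$

Now put $\psi_\pm(x)=\int_J(x-y)_+\,(f''(y))_\pm\,dy$. These functions are convex and $C^1$, and $\|\psi_+'\|_\infty+\|\psi_-'\|_\infty=\int_J|f''|$. Moreover,
$$f=\psi_+-\psi_-+a+\varphi,$$
where $a$ is affine, and $\varphi$ has polynomial growth and vanishes on $J$.

We have $Z_n(a)=0$ because $\operatorname{Tr}H=0$. Also $\|H\|\le dn$ once $q\ge1$. So, for some constant $C$, Proposition 5 gives
$$\|Z_n(\varphi)\|_2^2\le n^C\,\mathbb P(\|H\|>M)\to0 .$$
Applying (8) to $\psi_\pm$ completes the proof. ∎

*Proof of Theorem 1.* Polynomials are dense in $L^1(J)$. So we can choose polynomials $P_j$ with $\varepsilon_j:=C_d\int_J|f''-P_j''|\to0$. Lemma 6 for $f-P_j$ and Proposition 3 give
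$$\limsup_n\Bigl|\|Z_n(f)\|_2-\sqrt{V(P_j)}\Bigr|\le\varepsilon_j,\qquad \limsup_n\Bigl|\mathbb Ee^{i\xi Z_n(f)}-e^{-\xi^2V(P_j)/2}\Bigr|\le|\xi|\varepsilon_j$$
for all real $\xi$. The first bound shows that $\operatorname{Var}Z_n(f)$ and $V(P_j)$ converge to a common finite limit $V(f)$. The second then shows that $\mathbb Ee^{i\xi Z_n(f)}\to e^{-\xi^2V(f)/2}$. ∎

## 6. The variance: proof of Theorem 2

It suffices to prove (1) for polynomials. Indeed, the square root of its right side is a seminorm that vanishes on affine functions. After subtracting an affine function, we have $\sup_J|f'|\le\int_J|f''|$. Bessel's inequality for the derivative of $f(2\sqrt d\cos\theta)$ then bounds this seminorm by a constant times $\int_J|f''|$. So (1) passes from the $P_j$ to $f$.

We compute the limit of $\operatorname{Cov}(Z_n(x^k),Z_n(x^l))$, assuming only $q\to\infty$. The normalizing factor is $n^dq/N^2\sim(d!)^2q/n^d$. Note that $c_r(x^k)=d^{k/2}\binom kj$ if $k=r+2j$ for an integer $j\ge0$, and $c_r(x^k)=0$ otherwise. By (4) and (5), only admissible pairs of walks with $2g+\Delta=2$ contribute.

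An *excursion* is a closed walk of length $2j\ge0$ that uses $j$ cells, each twice, and has $d+j$ vertices. By (F), it is the contour walk of a plane tree: each cell is crossed by a fresh step and later by the reverse step. Its weight is $\prod x_\tau^2$. There are $(1+o(1))\,\mathrm{Cat}_j\,(dn)^j$ excursions from a given face, where $\mathrm{Cat}_j$ is the Catalan number. The same holds if the new vertices must avoid a set of bounded size.

### Case $g=0$, $\Delta=2$

By (F), the two walks share exactly one cell $\tau$, and each walk uses each of its cells exactly twice. So $k$ and $l$ are even, and $m=(k+l)/2-1$. The vertex count (2) forces both walks to be excursions, with vertex sets meeting only in $\tau$. Conversely, every such pair belongs to this case.

By (6), the covariance of the two weights is
$$n^{1-m}\operatorname{Var}(x_\tau^2)=n^{-m}(1-2p)^2/q.$$
By symmetry, the number of excursions of length $k$ through a given cell is asymptotic to
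$$\frac{N\,\mathrm{Cat}_{k/2}\,(dn)^{k/2}\,(k/2)}{\binom n{d+1}}\sim(d+1)\,c_2(x^k)\,n^{k/2-1}.$$
Summing over $\tau$ and normalizing, this case contributes
$$(d+1)!\,(1-2p_\infty)^2\,c_2(x^k)\,c_2(x^l). \tag{9}$$

### Case $g=1$, $\Delta=0$

Every cell is used exactly twice in total, so a shared cell is used once by each walk. Each walk therefore traverses some edge of the pair's incidence graph $\Gamma$ exactly once. Hence $\Gamma$ contains a cycle $\sigma_1,\tau_1,\dots,\sigma_r,\tau_r$. Here $r\ge3$, since two faces lie in at most one common cell.

List the cells starting with $\tau_1,\dots,\tau_r$. The cell $\tau_r=\sigma_r\cup\sigma_1$ brings no new vertex, so it is the only extra cell. Each step of $\sigma_1\to\dots\to\sigma_r$ therefore adds a new vertex, and a dropped vertex never returns. It follows that all the $\sigma_i$ contain the $(d-1)$-set $\rho=\sigma_1\cap\sigma_r$. Thus
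$$\sigma_i=\rho\cup\{u_i\},\qquad\tau_i=\rho\cup\{u_i,u_{i+1}\}\qquad(i\in\mathbb Z/r),$$
with the $u_i$ distinct. Such a set of cells is a *bracelet*. The number of bracelets of length $r$ is asymptotic to $n^{d-1+r}/(2r\,(d-1)!)$.

The bracelet's own incidence graph has only this cycle, and each later cell is attached along a single face. So $\Gamma$ has exactly one cycle.

The edges that a closed walk traverses an odd number of times form a subgraph with even degrees. For each of our walks this subgraph is nonempty, so it is the cycle. Each walk therefore goes exactly once around the bracelet. Between consecutive bracelet steps it makes an excursion. The new vertices of all these excursions are distinct, because every remaining cell is a tree cell. Conversely, every such pair belongs to this case.

Both walks have the same sign and mean zero, so the covariance of their weights is $n^{-m}$, where $m=(k+l)/2$.

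Fix a bracelet, and write $k=r+2j$. A walk that begins with a bracelet step is specified by that step ($2r$ choices) and by $r$ excursions. Allowing an arbitrary starting time multiplies the count by $k/r$. By the Catalan convolution identity
$$\sum_{j_1+\dots+j_r=j}\mathrm{Cat}_{j_1}\cdots\mathrm{Cat}_{j_r}=\frac rk\binom kj,$$
the number of walks of length $k$ is asymptotic to
$$2r\binom kj(dn)^j=2r\,d^{-r/2}c_r(x^k)\,n^{(k-r)/2}.$$
Summing over bracelets of length $r$ and normalizing gives
$$2d\cdot d!\;p_\infty(1-p_\infty)\,r\,d^{-r}c_r(x^k)\,c_r(x^l). \tag{10}$$
Adding (9) to the sum of (10) over $r\ge3$ proves (1), by bilinearity. ∎

By the Cramér–Wold device, we also obtain the joint central limit theorem for moments [KT, Theorem 1.6] when $q\to\infty$, with the covariance just computed.

## 7. Two corrections

These remarks concern the arXiv version of [KT]; I have not compared it with the journal version. Neither remark is used above.

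**The covariance constant.** The bracelet term in [KT, Theorem 1.6] is $(d-1)!$ times ours, so the two formulas agree for $d\le2$. The case $f=x^3$ checks the constant directly. We have
$$\operatorname{Tr}H^3=6\sum_{\text{bracelets of length }3}\pm x_{\tau_1}x_{\tau_2}x_{\tau_3}+\sum_\tau x_\tau^3\operatorname{Tr}B_\tau^3 .$$
After normalization, the second sum has variance $O(1/q)$. The first has $\binom n{d-1}\binom{n-d+1}3$ orthogonal terms, each of variance $n^{-3}$. Hence $V(x^3)=6d\cdot d!\,p_\infty(1-p_\infty)$, as in (1). The formula in [KT] gives $6(d!)^2p_\infty(1-p_\infty)$.

**The imported walk count.** Proposition 6.13 of [KT] concerns admissible closed walks with $k$ steps and $s$ vertices, with ordered initial face, counted up to relabelling. It bounds their number by
$$C_d(2\sqrt d)^k\sum_{i=0}^{k-2(s-d)}\frac{(C_dk^3)^i}{i!}.$$
As stated, this fails for $d\ge5$. Repeat the following $j$ times: add a new vertex to the current face, and take two steps inside the resulting cell. Each repetition offers $d^2$ choices. Then return to the initial face in $2d$ steps, using old vertices and again taking two steps per cell. This produces $d^{2j}$ inequivalent walks with $k=2j+2d$ and $s=d+j$, whereas the stated bound is $O((4d)^jj^{6d})$.

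Our proof never counts these walks. Consecutive uses of a cell are handled by the matrix $\sum_\tau X_\tau^2$, where the signs enter through $\sum_\tau B_\tau\succeq-dI$.
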